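# A short proof that rank three φ-connections with three poles form Sakai's $A_2^{(1)*}$-surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that the moduli spaces of stable rank three parabolic φ-connections on $\mathbb P^1$ with three poles form the family of $A_2^{(1)*}$-surfaces, with $\det\phi=0$ as anticanonical divisor. We prove the full theorem by computing the moduli functor directly. A φ-connection reduces to a $2\times2$ matrix, the condition on its exponents is solved by polynomial division, and the equations for its flags give the standard charts of the blow-up.

## 1. Introduction

### 1.1 The moduli problem

We work over $\mathbb C$. Put $(\epsilon_1,\epsilon_2,\epsilon_3)=(0,0,1)$ and $B=T_3\times\mathcal N$. Here $T_3$ is the space of triples $(t_1,t_2,t_3)$ of distinct points of $\mathbb P^1$, and
$$\mathcal N=\Big\{(\nu_{ij})_{1\le i\le3,\ 0\le j\le2}\ :\ \textstyle\sum_j\nu_{ij}=2\epsilon_i\Big\}.$$
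Let $D=t_1+t_2+t_3$ and $L=\Omega^1(D)\cong\mathcal O(1)$.

A *φ-connection* consists of bundles $E_1,E_2$ of rank $3$ and degree $-2$, a homomorphism $\phi:E_1\to E_2$, and an additive map $\nabla:E_1\to E_2\otimes L$ with $\nabla(ae)=\phi(e)\otimes da+a\nabla e$. A *parabolic* φ-connection also carries full flags $E_k|_{t_i}=V^{(k)}_{i0}\supset\dots\supset V^{(k)}_{i3}=0$ such that
$$\phi\,V^{(1)}_{ij}\subset V^{(2)}_{ij},\qquad(\operatorname{res}_{t_i}\nabla-\nu_{ij}\phi)\,V^{(1)}_{ij}\subset V^{(2)}_{i,j+1}.\tag{1}$$

A pair of subbundles $F_k\subset E_k$ is *invariant* if $\phi F_1\subset F_2$ and $\nabla F_1\subset F_2\otimes L$. Write $r_k=\operatorname{rk}F_k$ and $d=\deg F_1+\deg F_2$. Given weights $\alpha^{(k)}_{ij}\ge0$ and a number $\gamma$, the slope of the pair is
$$\frac{d-\gamma r_2+\operatorname{wt}(F_1,F_2)}{r_1+r_2},\qquad \operatorname{wt}(F_1,F_2)=\sum_{k=1}^2\sum_{i,j=1}^3\alpha^{(k)}_{ij}\dim\frac{F_k|_{t_i}\cap V^{(k)}_{i,j-1}}{F_k|_{t_i}\cap V^{(k)}_{ij}}.$$
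The object is *stable* if every nonzero proper invariant pair has smaller slope than $(E_1,E_2)$.

The moduli functor sends a locally noetherian $B$-scheme $T$ to the set of families with stable geometric fibres, up to isomorphism and tensoring by line bundles from $T$.

A parabolic connection is the case $E_1=E_2$, $\phi=\mathrm{id}$, $\alpha^{(1)}=\alpha^{(2)}$. Its stability as a connection is tested only on the invariant pairs $(F,F)$.

We shall see that for a stable object $H^0(E_1)$ is spanned by one section $e_0$, and that $\phi e_0$ and $\nabla e_0$ span a rank two subbundle $E_2'\subset E_2$. Let $\widehat M$ parametrize stable objects together with a subbundle $F\subset E_1$, fibrewise isomorphic to $\mathcal O\oplus\mathcal O(-1)$, such that $\phi F\subset E_2'$.

### 1.2 The surfaces

Since $T_3\cong PGL_2$, the universal pointed line is constant, and we take $(t_1,t_2,t_3)=(0,1,\infty)$. The basis $x_1=dz/z$, $x_2=dz/(z-1)$ of $H^0(L)$ has residue vectors
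$$\tau_1=(1,0),\quad\tau_2=(0,1),\quad\tau_3=(-1,-1),\qquad \tau_1+\tau_2+\tau_3=0.$$
Sections of $L^n$ are forms of degree $n$ in $x=(x_1,x_2)$. We trivialize $L|_{t_i}$ by the residue, so restriction to $t_i$ is evaluation at $\tau_i$.

The total space of $L$ is the complement of $o=(0:0:1)$ in the plane $\mathbb P^2$ with coordinates $(x_1:x_2:y)$. Let $H_i$ be the closure of the fibre over $t_i$, which is a line through $o$. Put
$$H=H_1+H_2+H_3,\qquad\rho_{ij}=\nu_{ij}-\epsilon_i,\qquad p_{ij}=(\tau_i:\rho_{ij})\in H_i.$$
Blow up $\mathbb P^2\times B$ along the three sections $p_{i2}$, then along the strict transforms of the $p_{i1}$, then along those of the $p_{i0}$. Call the result $S$, and put $W=\{o\}\times B\subset S$.

This is the family of [M1, §3.1]. (The formula there is printed with $\nu_{ij}+\epsilon_i$. Our sign is the one used in its proofs and in its list of the nine points in §3.6.)

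**Theorem** (Matsumoto [M1, Theorems 1.2 and 3.1]). *Assume $\sum_{k,i,j}\alpha^{(k)}_{ij}<1/3$ and $\gamma\ge8$.*

1. *The moduli functor is represented by a scheme $\overline M$, and $\overline M\cong S$ over $B$.*
2. *The subscheme $Y=\{\wedge^3\phi=0\}$ is the strict transform of $H\times B$, and in particular is reduced. Each fibre $Y_b$ is the unique effective anticanonical divisor of $\overline M_b$, which is an $A_2^{(1)*}$-surface. The complement $\overline M\setminus Y$ is the moduli space of stable parabolic connections.*
3. *The subscheme $Y_{\le1}=\{\wedge^2\phi=0\}$ is $W$, and in particular is reduced. The forgetful map $\widehat M\to\overline M$ is the blow-up along $Y_{\le1}$, so it is identified with $\operatorname{Bl}_WS\to S$.*

### 1.3 Previous work and what is new

The surfaces come from Sakai's classification [S]. Their relation to rank three connections with three poles was found by Arinkin–Borodin [AB] and Boalch [B]. Inaba, Iwasaki and Saito [IIS] introduced parabolic φ-connections and proved the analogous theorem for Painlevé VI. Rains [R] relates Sakai's surfaces to moduli of sheaves on noncommutative surfaces in much greater generality. Matsumoto [M2] has recently extended his method to the open moduli spaces of types $E_7^{(1)}$ and $E_8^{(1)}$.

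To my knowledge, the only previous proof of the full theorem is that of [M1]. It constructs $\overline M$ by geometric invariant theory. It proves smoothness by explicit liftings over Artin rings, together with a theorem of Inaba. It then derives a normal form for each rank of $\phi$, treats distinct, double and triple exponents separately, and concludes with Zariski's main theorem.

What is new here is the proof, which needs none of these steps. It uses the splitting of bundles on $\mathbb P^1$, cohomology and base change, elementary facts about blow-ups, and linear algebra. All exponents are treated at once. The existence, projectivity and smoothness of $\overline M$ over $B$ are consequences, and explicit bounds replace the hypotheses $\alpha\ll1$ and $\gamma\gg0$.

Several ideas are borrowed, although none of the following results is used.

- The subbundles generated by $e_0$ and $\nabla e_0$, and the map to $\mathbb P^2$, are those of [M1].
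- Matrices with one quadratic and one linear row present sheaves on plane cubics [LP, FT]. See [Ra, §8] for the corresponding description of Higgs bundles. Okounkov and Rains [OR] use such matrices on a noncommutative plane for the elliptic Painlevé equation with general parameters.
- Where $\phi$ is invertible, the flag computation is the classical simultaneous resolution of an $A_2$ singularity [Sl].

## 2. Stability and the underlying bundles

For an invariant pair put
$$\theta=d+\tfrac23(r_1+r_2)+\tfrac\gamma2(r_1-r_2).$$
The stability inequality reads
$$\theta+\operatorname{wt}(F_1,F_2)-\tfrac{r_1+r_2}{6}\operatorname{wt}(E_1,E_2)<0.$$
Both weight terms lie in $[0,1/3)$. So the inequality fails if $\theta\ge1/3$ and holds if $\theta\le-1/3$.

Call an invariant pair *bad* if
$$\big(r_1=r_2\in\{1,2\}\text{ and }d\ge-r_1\big)\qquad\text{or}\qquad\big(r_1>r_2\text{ and }d\ge-3\big).$$
A bad pair has $\theta\ge1/3$, so a stable object has none.

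Whenever $\phi F_1\subset F_2$, the map $F_1\to(E_2/F_2)\otimes L$ induced by $\nabla$ is $\mathcal O$-linear. The pair is invariant exactly when this map vanishes.

**Lemma 1.** *If there is no bad pair, then $\phi$ is injective on $H^0(E_1)$ and $E_1\cong E_2\cong\mathcal O\oplus\mathcal O(-1)^2$.*

*Proof.* If $\phi$ kills a nonzero section, it kills a line subbundle $F_1$ of degree $\ge0$. Then $\nabla|_{F_1}$ is linear. If it is zero, $(F_1,0)$ is bad. Otherwise its image lies in $F_2\otimes L$ for a line subbundle $F_2$ of degree $\ge-1$, and $(F_1,F_2)$ is bad. This proves the first claim.

Write $E_1=\bigoplus\mathcal O(a_j)$ and $E_2=\bigoplus\mathcal O(b_j)$ with nonincreasing degrees. Then $a_1,b_1\ge0$ and $a_3,b_3\le-1$. The first claim gives $a_1\le b_1$. The pairs
$$(\mathcal O(a_1),\mathcal O(b_1))\quad\text{and}\quad(\mathcal O(a_1)\oplus\mathcal O(a_2),\ \mathcal O(b_1)\oplus\mathcal O(b_2))$$
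would be bad if they were invariant. Hence $a_1\le b_2+1$ and $a_2\le b_3+1$.

Suppose $b_3\le-2$. If $a_3>b_3$, then $\phi$ maps $E_1$ into $F_2=\mathcal O(b_1)\oplus\mathcal O(b_2)$, which has degree $\ge0$. The kernel $F_1$ of the linear map $E_1\to\mathcal O(b_3+1)$ induced by $\nabla$ is either $E_1$ or has rank two and degree $\ge-1$. Either way $(F_1,F_2)$ is bad.

So $a_3\le b_3\le-2$. As $a_2\le-1$, we get $a_1\ge1$, and hence $b_2\ge0>a_2$. Now $\sum b_j>\sum a_j$, a contradiction.

Therefore $b_3=-1$ and $(b_j)=(0,-1,-1)$. Then $h^0(E_1)\le1$ forces $(a_j)=(0,-1,-1)$. ∎

## 3. Reduction to a $2\times2$ matrix

We now work in families, locally on the base $T$. "Constants" are functions on $T$. For rows $a=(a_1,a_2)$ and $b=(b_1,b_2)$, write $a\wedge b=a_1b_2-a_2b_1$.

### 3.1 Triples of polynomials

For $n\ge1$, let $C_n$ be the space of triples of polynomials of the form
$$\big(cy^n+c_iy^{n-1}+\text{lower terms}\big)_{i=1,2,3}\qquad\text{with }c_1+c_2+c_3=c.$$
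It has dimension $3n$. Since $\sum\rho_{ij}=-1$, the triple
$$\chi=(\chi_1,\chi_2,\chi_3),\qquad\chi_i(y)=\prod_j(y-\rho_{ij}),$$
belongs to $C_3$.

Identify a linear form $\lambda(x,y)$ with the triple $(\lambda(\tau_i,y))_i$, which determines it. We need three facts.

- **(C1)** $C_n\lambda\subset C_{n+1}$. If $\lambda$ is monic in $y$, then componentwise division with remainder of an element of $C_{n+1}$ by $\lambda$ has quotient in $C_n$.
- **(C2)** Every element of $C_1$ is uniquely $\big(\beta(\tau_i)+\beta'(y+\epsilon_i)\big)_i$, with $\beta(x)$ linear and $\beta'$ constant.
- **(C3)** Every element of $C_2$ is uniquely $\big(Q(\tau_i)+(y+\epsilon_i)m(\tau_i,y)\big)_i$, with $Q(x)$ quadratic and $m(x,y)$ linear.

The first two follow from $\sum\tau_i=0$ and $\sum\epsilon_i=1$ by inspecting the two top coefficients. In (C3) both sides have dimension six, and setting $y=-\epsilon_i$ shows that the map is injective.

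### 3.2 Adapted frames

Consider a family of φ-connections whose geometric fibres have no bad pair. By Lemma 1 and base change, the direct images of $E_k$ and $E_k\otimes L$ on $T$ are locally free and commute with base change. The direct image of $E_1$ is a line bundle. After twisting we may choose a generator $e_0$ of it. Equivalence classes of families then become isomorphism classes of families with a chosen $e_0$.

Put $f_0=\phi e_0$ and $f_1=\nabla e_0$. On each fibre, $f_0$ spans the trivial subbundle of $E_2$. The image of $f_1$ in $(E_2/\langle f_0\rangle)\otimes L\cong\mathcal O^2$ is nonzero, since otherwise $(\langle e_0\rangle,\langle f_0\rangle)$ would be bad.

So, locally on $T$, we can complete these sections to frames $(e_0,e_1,e_2)$ and $(f_0,f_1,f_2)$ that identify $E_1$ and $E_2$ with $\mathcal O\oplus L^{-1}\oplus L^{-1}$. Subtracting unique multiples of $e_0$ from $e_1,e_2$, we arrange that $\phi e_1,\phi e_2\in\langle f_1,f_2\rangle$. Call such frames *adapted*.

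The exterior derivative and $L^{-1}\cong\mathcal O(-t_3)$ give a diagonal connection $\nabla_0$ on $\mathcal O\oplus L^{-1}\oplus L^{-1}$, with residues $\operatorname{diag}(0,\epsilon_i,\epsilon_i)$. Write $\nabla=\phi\nabla_0+A$, where $A$ is linear. The frames are adapted exactly when
$$y\phi-A=\begin{pmatrix}y&Q_1&Q_2\\-1&m_1&m_2\\0&\ell_1&\ell_2\end{pmatrix},\tag{2}$$
with $Q_k$ quadratic forms in $x$, and $m_k,\ell_k$ linear forms in $(x,y)$. Conversely, every such matrix defines a φ-connection with adapted frames.

The *residue pencil* at $t_i$ is
$$P_i(y):=(y+\epsilon_i)\,\phi|_{t_i}-\operatorname{res}_{t_i}\nabla=\begin{pmatrix}y+\epsilon_i&Q(\tau_i)\\-1&m(\tau_i,y)\\0&\ell(\tau_i,y)\end{pmatrix}.\tag{3}$$
Eliminating the first column by means of the entry $-1$ leaves
$$N_i(y)=\begin{pmatrix}Q(\tau_i)+(y+\epsilon_i)m(\tau_i,y)\\ \ell(\tau_i,y)\end{pmatrix},\qquad\det N_i=\det P_i.$$
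Write the triple $(N_1,N_2,N_3)$ as $\binom q\ell$, with $q=(q_1,q_2)\in C_2^2$. By (C3), giving (2) is the same as giving $(q,\ell)$.

The other adapted frames with the same $e_0$ are given by
$$f_2=\beta(x)f_0+\beta'f_1+\kappa f_2',\qquad(e_1',e_2')\equiv(e_1,e_2)g\pmod{e_0},$$
with $\beta,\beta'$ arbitrary, $\kappa$ a unit, and $g\in GL_2$. A change of frames acts on (3) by row and column operations. Adding multiples of the first column to the others does not affect $N_i$. So by (C2) the effect is
$$(q,\ell)\longmapsto\big((q+c\ell)g,\ \kappa\ell g\big),\qquad c\in C_1.\tag{4}$$

**Lemma 2.** *At every geometric point of $T$, the forms $\ell_1,\ell_2$ are linearly independent and $q\notin C_1\ell$.*

*Proof.* For a constant column $v\ne0$, the last row of (2) shows that
$$\big(\langle e_0,\,v_1e_1+v_2e_2\rangle,\ \langle f_0,f_1\rangle\big)\text{ is invariant}\iff\ell v=0.\tag{5}$$
This pair would be bad, so $\ell_1,\ell_2$ are independent. If $q\in C_1\ell$, then (4) lets us assume $q=0$, that is, $Q=m=0$. Then $(\langle e_1,e_2\rangle,\langle f_2\rangle)$ is bad. ∎

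### 3.3 The parameter space

Independent forms $\ell_1,\ell_2$ cut out a point $p\in\mathbb P^2$. They do not both vanish identically on any $H_i$, so $c\mapsto c\ell$ is injective. Thus the spaces $C_2^2/C_1\ell$ form a rank nine bundle $\mathcal K$ on $\mathbb P^2$, a change of basis $\ell\mapsto\ell g$ acting by $q\mapsto qg$. Let $\mathbb P(\mathcal K)$ be its bundle of lines.

A pair $(q,\ell)$ satisfying the conclusion of Lemma 2 defines a morphism $T\to\mathbb P(\mathcal K)$, and locally every morphism arises this way. Two pairs define the same morphism exactly when they are related by (4), and then $(c,\kappa,g)$ is unique. So the corresponding φ-connections are related by a unique isomorphism preserving $e_0$.

The local families (2) therefore glue to a family on $\mathbb P(\mathcal K)$. Every family without bad pairs, with a chosen $e_0$, is uniquely isomorphic to its pullback under a unique morphism.

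Put $s=\det\phi$, which is a constant in the given frames. If flags satisfying (1) exist, then $P_i(y)$ is triangular with respect to them, and its diagonal entries are constant multiples of the $y-\rho_{ij}$. Hence $\det P_i=s\chi_i$, that is,
$$q\wedge\ell=s\chi\quad\text{in }C_3.\tag{6}$$
Let $X\subset\mathbb P(\mathcal K)\times B$ be the closed subscheme on which $q\wedge\ell$ is a multiple of $\chi$. The multiplier is necessarily $\det\phi$, the coefficient of $y^3$.

## 4. Solving equation (6)

The open sets $U_i=\mathbb P^2\setminus\bigcup_{j\ne i}H_j$ cover $\mathbb P^2\setminus\{o\}$. Fix $i$. Choose an equation $x''$ of $H_i$, and an equation $x'$ of another $H_j$ with $x'(\tau_i)=1$. On $U_i$ use the affine coordinates $\xi=-x''/x'$ and $\eta=y/x'$. Then $H_i=\{\xi=0\}$ and $p_{ij}=(0,\rho_{ij})$.

**Lemma 3.**

(a) *Over $U_i\times B$, the scheme $X$ is $\{u\xi=s\chi_i(\eta)\}\subset U_i\times B\times\mathbb P^1_{(u:s)}$, and we may take*
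$$N_i(y)=\begin{pmatrix}sR(y)&-u\\ \xi&y-\eta\end{pmatrix},\qquad R(y)=\frac{\chi_i(y)-\chi_i(\eta)}{y-\eta}.\tag{7}$$

(b) *The map $X\to\mathbb P^2\times B$ is an isomorphism over a neighbourhood of $\{o\}\times B$. At every point over $o$, the row $m$ is a constant multiple of $\ell$.*

(c) *At a geometric point of $X$ with $s=0$, we have $N_j(\rho)\ne0$ for all $j$ and all scalars $\rho$, and $\nabla$ is injective on rational sections.*

*Proof.* (a) The point $(\xi,\eta)$ is cut out by $\ell=(x''+\xi x',\ y-\eta x')$. Write $\ell(\tau_j,y)=(\xi_j,\ y-\eta_j)$. Then $(\xi_i,\eta_i)=(\xi,\eta)$, and $\xi_j$ is a unit for $j\ne i$.

By (C1), the class of $q$ modulo $C_1\ell$ has a unique representative in which $q_2$ is a triple of constants, say $q_2=-(u_1,u_2,u_3)$. Equation (6) now says that $q_1$ is the quotient of $s\chi$ by $\ell_2$, and that the remainders satisfy
$$u_j\xi_j=s\chi_j(\eta_j)\qquad(j=1,2,3).$$
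The quotient lies in $C_2$ by (C1). The equations with $j\ne i$ determine $u_j$ as a multiple of $s$. So only $u=u_i$ and $s$ remain, subject to one equation, and $q$ vanishes at a point exactly when both do.

(b) The scheme $X$ parametrizes lines in the kernel of $q\mapsto q\wedge\ell \bmod\chi$. Locally this is a map from a bundle of rank $9$ to one of rank $8$.

At $o$ take $\ell=(x_1,x_2)$. Then $q\wedge\ell$ has no $y^3$ term, so $s=0$, and (6) becomes
$$(Q\wedge\ell)(\tau_j)+(y+\epsilon_j)(m\wedge\ell)(\tau_j,y)=0\qquad(j=1,2,3).$$
Setting $y=-\epsilon_j$ shows that the two terms vanish separately. So the binary cubic $Q\wedge\ell$ is a multiple of $x_1x_2(x_1-x_2)$. The quadric $m\wedge\ell$ vanishes on three lines, so it is zero, and $m=\beta'\ell$.

If moreover $Q\wedge\ell=0$, then $Q=\beta(x)\ell$ and $q\in C_1\ell$. Hence the kernel at $o$ has dimension at most one. The bundle map is therefore surjective near $\{o\}\times B$, and its kernel is a line subbundle there.

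(c) Over $U_i$ we have $u_i\ne0$, and $\xi_j\ne0$ for $j\ne i$. Over $o$ the last row of $N_j$ is $\tau_j\ne0$. This proves the first claim.

In both cases we may take $m=0$. Let $\sigma=(\sigma_0,\sigma_1,\sigma_2)$ be a rational section with $\nabla\sigma=0$. The middle row of (2) gives $\sigma_0=0$, and then the top row gives $Q_1\sigma_1+Q_2\sigma_2=0$.

- Over $U_i$ we have $Q_1=0\ne Q_2$, so $\sigma_2=0$. The last row then gives $\ell_1(x)\sigma_1=0$.
- Over $o$ the last row gives $x_1\sigma_1+x_2\sigma_2=0$, and $Q\wedge\ell\ne0$.

In both cases $\sigma=0$. ∎

**Lemma 4.** *The φ-connection at any geometric point of $X$ is stable, for any choice of flags.*

*Proof.* Let $(F_1,F_2)$ be a nonzero proper invariant pair. We claim that $r_1\le r_2$. If $s\ne0$, this holds because $\phi$ is injective. If $s=0$, Lemma 3(c) shows that $\nabla$ embeds $H^0(F_1(nD))$ in $H^0(F_2\otimes L(nD))$ for all $n$. These dimensions grow like $3nr_1$ and $3nr_2$, which proves the claim.

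Every subbundle of $\mathcal O\oplus\mathcal O(-1)^2$ has degree $\le0$. So $r_1<r_2$ gives $\theta\le\frac{10}3-4<-\frac13$. If $r_1=r_2$ and the pair is not bad, then $\theta\le\frac{r_1}3-1\le-\frac13$.

It remains to exclude bad pairs with $r_1=r_2$.

- In rank one, $F_1\ne\langle e_0\rangle$, because $F_2$ cannot contain both $f_0$ and $f_1$. So $F_1\cong\mathcal O(-1)$ and $F_2=\langle f_0\rangle$. Adding the invariant pair $(\langle e_0\rangle,\langle f_0,f_1\rangle)$ gives a pair as in (5).
- In rank two, subbundles have degree $\le-1$, so both degrees equal $-1$. Then $E_1/F_1\cong\mathcal O(-1)$, so $e_0\in F_1$ and $F_2=\langle f_0,f_1\rangle$. This is again a pair as in (5).

Both contradict the independence of $\ell_1,\ell_2$. ∎

We have shown that a parabolic φ-connection is stable if and only if it has no bad pair. We have also shown that **the moduli functor is represented by the scheme $\overline M$ of flags satisfying (1) for the universal family on $X$.** This is a closed subscheme of a product of flag bundles over $X$, so it is separated.

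## 5. The flags

The flags at different poles are chosen independently. Fix $i$ and drop it from the notation. We work over an arbitrary $X$-scheme. Conditions (1) read
$$\phi V^{(1)}_j\subset V^{(2)}_j,\qquad P(\rho_j)V^{(1)}_j\subset V^{(2)}_{j+1}.$$
We use the following fact: if a $2\times2$ matrix has determinant zero and vanishes at no point, then its kernel and image are line subbundles. Put
$$\Delta(y)=\frac{N(y)-N(\rho_2)}{y-\rho_2}.$$

**Lemma 5.** *Pairs of flags satisfying (1) at $t_i$ correspond bijectively and functorially to pairs of a column $v\in\mathbb P^1$ and a row $w\in\mathbb P^1$ such that*
$$N(\rho_2)v=0,\qquad wN(\rho_0)=0,\qquad w\Delta(\rho_0)v=0.\tag{8}$$
*Over the open set where $p\ne p_{i0},p_{i2}$ there is exactly one solution.*

*Proof.* Given flags, write $V_2^{(1)}=\langle\mathbf v\rangle$ and $V_1^{(2)}=\ker\mathbf w$. Then
$$P(\rho_2)\mathbf v=0,\qquad\mathbf wP(\rho_0)=0,\qquad\mathbf w\phi\mathbf v=0.\tag{9}$$

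*Step 1: nowhere vanishing $\mathbf v,\mathbf w$ satisfying (9) extend uniquely to flags.* We have
$$P(y)\mathbf v=(y-\rho_2)\phi\mathbf v,\qquad \mathbf wP(y)=(y-\rho_0)\mathbf w\phi.$$
At any point, no nonzero constant row annihilates the pencil (3). Indeed, the first column forces it to be $(0,0,*)$, and $\ell(\tau_i,y)\ne0$. So $\mathbf w\phi$ vanishes nowhere, and $V_1^{(1)}$ must be $\ker(\mathbf w\phi)$.

Choose a basis $\mathbf v,\mathbf v'$ of this kernel. The pencil $P(y)$ maps it to $V_1^{(2)}$. The only remaining requirement is that the line $V_2^{(2)}\subset V_1^{(2)}$ contain both $\phi\mathbf v$ and $P(\rho_1)\mathbf v'$.

Up to a unit,
$$s\chi_i(y)=\det P(y)=(y-\rho_0)(y-\rho_2)\det\big(\phi\mathbf v,\ P(y)\mathbf v'\big),$$
where the last determinant is taken in $V_1^{(2)}$. Cancelling the monic factors gives $\det(\phi\mathbf v,P(\rho_1)\mathbf v')=0$.

If both vectors vanished at a point, we would have $s=0$ there, and $P(\rho_1)$ would kill both $\mathbf v$ and $\mathbf v'$. Since $\operatorname{rk}P(\rho_1)=1+\operatorname{rk}N(\rho_1)$, this contradicts Lemma 3(c). So the two vectors span a line subbundle, which is the unique choice of $V_2^{(2)}$.

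*Step 2: (9) is equivalent to (8).* For a row $w=(w_1,w_2)$, put $\mathbf w(y)=(w_1,\ (y+\epsilon_i)w_1,\ w_2)$. Then $\mathbf w(y)P(y)=(0,\ wN(y))$. By (3), the solutions of the first two equations of (9) are
$$\mathbf v=\begin{pmatrix}m(\tau_i,\rho_2)v\\ v\end{pmatrix},\qquad\mathbf w=\mathbf w(\rho_0),$$
where $v,w$ solve the first two equations of (8). Moreover,
$$(y-\rho_2)\,w\Delta(y)v=wN(y)v=\mathbf w(y)P(y)\mathbf v=(y-\rho_2)\,\mathbf w(y)\phi\mathbf v.$$
So $w\Delta(\rho_0)v=\mathbf w\phi\mathbf v$.

*Step 3: the case $p\ne p_{i0},p_{i2}$.* The last rows of $N(\rho_2)$ and $N(\rho_0)$ vanish nowhere. So there is exactly one $v$. Complete it to a basis $v,v'$, and let $J(y)$ have columns $\Delta(y)v$ and $N(y)v'$. Up to a unit, $\det J(y)=s(y-\rho_0)(y-\rho_1)$.

The columns of $N(\rho_0)$ are combinations of those of $J(\rho_0)$. So $J(\rho_0)$ vanishes nowhere, and the conditions on $w$ say exactly that $wJ(\rho_0)=0$. As $\det J(\rho_0)=0$, there is exactly one $w$. ∎

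## 6. Proof of the theorem

### Part 1

By Lemmas 3 and 5, the map $\overline M\to\mathbb P^2\times B$ is an isomorphism over $(\mathbb P^2\setminus H)\times B$ and over a neighbourhood of $\{o\}\times B$. The same is true of $S$.

Over $U_i\times B$ the flags at the other two poles are unique. Put $z_j=\eta-\rho_{ij}$. The polynomial $R$ in (7) is
$$R(y)=(y-\rho_{i0})(y-\rho_{i2})+z_1(y-\rho_{i2})+z_0z_1.$$
Hence $R(\rho_{i2})=z_0z_1$, $R(\rho_{i0})=z_1z_2$, and $\Delta(\rho_{i0})=\operatorname{diag}(sz_1,1)$.

To remove signs, now write $w=(w_1,-w_2)$. By (7) and (8), this part of $\overline M$ is the subscheme of $U_i\times B\times(\mathbb P^1)^3$ given by
$$\begin{aligned}u\xi&=sz_0z_1z_2,&\qquad uv_2&=sz_0z_1v_1,&\qquad\xi v_1&=z_2v_2,\\ v_2w_2&=sz_1v_1w_1,& uw_1&=z_0w_2,&\xi w_2&=sz_1z_2w_1.\end{aligned}$$
If $u\ne0$, then $v_1,w_2\ne0$. If $v_1=0$, then $w_2=0$. So the following four charts cover. On each, direct substitution shows that the six equations are equivalent to the three listed.

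| Chart | Equations | Free coordinates |
|---|---|---|
| $s=v_2=w_1=1$ | $z_2=\xi v_1,\ \ w_2=z_1v_1,\ \ u=z_0z_1v_1$ | $\xi$ and $v_1=z_2/\xi$ |
| $s=v_1=w_1=1$ | $z_1=v_2w_2,\ \ \xi=z_2v_2,\ \ u=z_0w_2$ | $v_2=\xi/z_2$ and $w_2=z_1z_2/\xi$ |
| $s=v_1=w_2=1$ | $z_0=w_1u,\ \ v_2=z_1w_1,\ \ \xi=z_1z_2w_1$ | $w_1=\xi/(z_1z_2)$ and $u=z_0z_1z_2/\xi$ |
| $u=v_1=w_2=1$ | $w_1=z_0,\ \ v_2=sz_0z_1,\ \ \xi=sz_0z_1z_2$ | $s=\xi/(z_0z_1z_2)$ and $\eta$ |

Each chart is thus the open part of $\mathbb A^2\times B$ lying over $U_i$.

These are the standard charts of $S$. Blowing up the ideal $(\xi,z_2)$ gives the first chart and a chart with coordinates $(\xi/z_2,\eta)$. The next centre lies only in the latter, with ideal $(\xi/z_2,z_1)$. Blowing it up gives the second chart and a chart with coordinates $(\xi/(z_1z_2),\eta)$. Finally, blowing up $(\xi/(z_1z_2),z_0)$ gives the third and fourth charts.

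All these local identifications of $\overline M$ with $S$ commute with the maps to $\mathbb P^2\times B$. They therefore agree over the complement of $H\times B$, which is dense in every chart. Both schemes are reduced and separated, so the identifications glue, and so do their inverses. Hence $\overline M\cong S$.

### Part 2

The function $s=\det\phi$ is a unit on the first three charts. On the fourth it is the coordinate defining the strict transform of $H_i\times B$. Thus $Y$ and the strict transform of $H\times B$ are Cartier divisors on the smooth variety $S$ that agree outside $W$. As $W$ has codimension two, they are equal.

In particular $Y$ is reduced, and $Y_b$ is the strict transform of $H$ in $S_b$. Each of the nine blow-ups is centred at a smooth point of the current strict transform of the cubic $H$. So $Y_b$ is anticanonical, and it consists of three $(-2)$-curves through one point.

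Any effective anticanonical divisor of $S_b$ comes from a cubic form $G$ whose pullback vanishes on the sum of the nine total exceptional divisors. Restricting to the strict transform of $H_i$ shows that $\chi_i$ divides $G(\tau_i,y)$. So $G(\tau_i,y)=c\chi_i(y)$, where $c=G(0,0,1)$.

Sum the coefficients of $y^2$ over $i$. The left side gives $0$ because $\sum\tau_i=0$, and the right side gives $c$. So $c=0$, and $G$ is the equation of $H$. Thus $Y_b$ is the only effective anticanonical divisor, and $S_b$ is an $A_2^{(1)*}$-surface.

Off $Y$, we use $\phi$ to identify $E_1$ with $E_2$ and obtain a stable parabolic connection. Conversely, when $\phi=\mathrm{id}$, every bad pair has the form $(F,F)$. So a stable parabolic connection has no bad pair, and by Section 4 it is stable as a φ-connection. Hence $\overline M\setminus Y$ represents the functor of stable parabolic connections.

### Part 3

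Write $m_k(o)$ and $\ell_k(o)$ for the coefficients of $y$ in $m_k$ and $\ell_k$. By (2),
$$\phi=\begin{pmatrix}1&0&0\\0&m_1(o)&m_2(o)\\0&\ell_1(o)&\ell_2(o)\end{pmatrix},$$
so these four coefficients generate the ideal of $Y_{\le1}$.

The functions $\ell_1(o),\ell_2(o)$ cut out the condition $p=o$, so they generate the ideal of $W$. By Lemma 3(b), $m_1(o)$ and $m_2(o)$ vanish at every point of the reduced scheme $W$. They therefore lie in its ideal, and $Y_{\le1}=W$.

Finally, $E_2'=\langle f_0,f_1\rangle$. The subbundles of $E_1$ of type $\mathcal O\oplus\mathcal O(-1)$ are the bundles $\langle e_0,\ v_1e_1+v_2e_2\rangle$ with $(v_1:v_2)\in\mathbb P^1$. So, locally on $\overline M$,
$$\widehat M=\{\ell_1(o)v_1+\ell_2(o)v_2=0\}\subset\overline M\times\mathbb P^1.$$
This is the blow-up of the smooth codimension two subvariety $W$. ∎
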